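\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Reconstructing $4$-manifolds from arbitrary Morse $2$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Morse $2$-functions from closed oriented $4$-manifolds to oriented surfaces, with no condition on the folds, the fibers or the regions. A combinatorial diagram is realizable exactly when it is consistent at each vertex. Its realizations then form a torsor over an explicit abelian group coming from the sphere and torus fibers, and one extra curve for each such fiber completes the reconstruction.
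\end{abstract}

\maketitle

Throughout, $X^4$ and $\Sigma^2$ are closed oriented smooth manifolds, $\Sigma$ is connected, and diffeomorphisms of total spaces and of fibers preserve orientation. A \emph{Morse $2$-function} $f\colon X\to\Sigma$ is a generic smooth map. Near each critical point there are coordinates $(t,x,y,z)$ on $X$ and $(t,w)$ on $\Sigma$ in which $f$ is a model $m=(t,q)$, with $q$ one of
\[
x^2+y^2\pm z^2\quad(\text{a \emph{fold}}),\qquad x^3-3tx+y^2\pm z^2\quad(\text{a \emph{cusp}}).
\]
The point is \emph{definite} for the sign $+$ and \emph{indefinite} for the sign $-$. Distinct critical points have distinct images, except at transverse crossings of two folds. The critical values form the \emph{fold graph} $\Gamma$. Each arc of $\Gamma$ is labelled definite or indefinite and has an \emph{upper side}, the side $w>0$ in the fold model. An \emph{isomorphism} from $f$ to $f'$ is a diffeomorphism $\Phi$ with $f'\Phi=f$.

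Gay and Kirby \cite{gk} reconstruct $X$ and $f$ from the fold graph, the fibers, the attaching circles and the gluing maps across the folds. They make four assumptions: $f$ is indefinite, its fibers are connected, the fibers have genus at least two, and the components of $\Sigma\setminus\Gamma$ are simply connected. We remove all four. We determine which data occur, exactly what the data fail to record, and what must be added.

Each point of $\Sigma$ has a \emph{decorated fiber}. This is a closed surface $F$, possibly disconnected or empty, with enough drawn on it to derive the decorated fibers at all nearby points. Write $F(a)$ for the result of surgering a circle $a\subset F$, or of deleting a sphere component $a\subset F$.
\begin{itemize}
\item At a regular value it is the fiber, undecorated.
\item At a fold it is $(F,a)$, where $F$ is the fiber on the upper side. Here $a$ is the attaching circle of an indefinite fold, or the sphere that dies at a definite fold. The lower side carries $F(a)$.
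\item At a crossing it is $(F,a,b)$, where $F$ lies on the upper side of both folds and $a\cap b=\emptyset$. The four arcs carry $(F,a)$, $(F,b)$, $(F(a),b)$ and $(F(b),a)$. The lowest sector carries $F(a,b)$.
\item At an indefinite cusp it is $(F,a,b)$, where $F$ lies inside the cusp and the circles $a,b$ cross once. The arcs carry $(F,a)$ and $(F,b)$. The outside carries $F(a)=F(b)$.
\item At a definite cusp it is $(F,D)$, where $F$ lies outside the cusp and $D\subset F$ is a disk. The arcs carry $(F,\partial D)$ and $(F(\partial D),S)$, where $S$ is the sphere made from $D$. The outside carries $F=F(\partial D)(S)$.
\end{itemize}
At a cusp the two descriptions of the outside fiber coincide off a disk, and this identifies them up to isotopy. Maps and isotopies of decorated surfaces are required to preserve each piece of the decoration.

Choose a cell decomposition of $\Sigma$ with at least one edge, whose $1$-skeleton contains $\Gamma$ and whose vertices include the cusps and crossings. Call the $2$-cells \emph{regions}, and call the edges outside $\Gamma$ \emph{auxiliary}. Incidences are counted with multiplicity, so every edge has two ends and two sides. A \emph{diagram} $\D$ consists of:
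\begin{enumerate}
\item A fold graph $\Gamma$, locally modelled as above, with such a cell decomposition.
\item A decorated surface $F_\sigma$ of the appropriate type for each cell $\sigma$. When $\sigma$ is a face of $\tau$, we write $F_\sigma|\tau$ for the decorated surface that the list above derives on $\tau$.
\item The \emph{gluing data}: isotopy classes of diffeomorphisms $\gamma_{ve}\colon F_v|e\to F_e$ and $\gamma_{eR}\colon F_e|R\to F_R$, for each end $v$ and each side $R$ of each edge $e$.
\end{enumerate}
A corner of a region $R$ at a vertex $v$ lies between two edges, and each of them gives a composite map $F_v|R\to F_R$. We call $\D$ \emph{consistent} if these two maps are isotopic at every corner.

A \emph{realization} of $\D$ is a Morse $2$-function with fold graph $\Gamma$, together with identifications, up to isotopy, of its decorated fibers with the $F_\sigma$ which induce the gluing data. Realizations are \emph{equivalent} if some isomorphism respects the identifications. Once the cells are chosen, every Morse $2$-function realizes a diagram, unique up to isomorphism. We write $\Aut(\D)$ for the group of families of mapping classes of the $F_\sigma$ that commute with the gluing data.

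For a connected closed surface $S$, the group $\pi_1\Diff(S)$ is known \cite{smale,ee}. For a sphere it is $\Z/2$, generated by a full rotation $\rho_S$. For a torus it is $H_1(S)$, represented by loops of translations. Otherwise it is trivial. An element of
\[
\widetilde A=\bigoplus_R\pi_1\Diff(F_R)
\]
acts on realizations by \emph{twisting}: remove the preimage of a disk in each region and reglue it by the given loop. So twisting consists of Gluck twists on spheres and multiplicity one logarithmic transforms on tori.

Let $A(\D)$ be the quotient of $\widetilde A$ by the following relations. They are indexed by an edge $e$ and a component $S$ of $F_e$, and are read in the two adjacent regions by means of the gluing data.
\begin{enumerate}
\item[(R1)] If $S$ is undecorated, each $u\in\pi_1\Diff(S)$ on one side equals its copy on the other.
\item[(R2)] If $S$ is a sphere that dies, then $\rho_S=0$.
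\item[(R3)] If $S$ is a sphere surgered into spheres $S'$ and $S''$, then $\rho_S=\rho_{S'}+\rho_{S''}$.
\item[(R4)] If $S$ is a torus surgered along an essential circle $a$ into a sphere $S'$, then $[a]=\rho_{S'}$.
\end{enumerate}

\begin{theorem}\label{T:main}
A diagram $\D$ has a realization if and only if it is consistent. If it is consistent, the following hold.
\begin{enumerate}
\item Twisting induces a free and transitive action of $A(\D)$ on the set $\mathcal R(\D)$ of equivalence classes of realizations. In particular the realization is unique if and only if $A(\D)=0$.
\item Representatives of the $\gamma_{ve}$ assemble standard pieces into a Morse $2$-function $X^1\to N$ over a regular neighborhood of the $1$-skeleton. Each sphere or torus component $S$ of each $F_R$ gives an $S$-bundle over a circle in $\partial X^1$. Choose in each such bundle a \emph{capping curve}: a homotopy class of sections, framed by a nonzero vector tangent to the fiber when $S$ is a sphere.

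Then $\D$ and the capping curves reconstruct $X$ and $f$: exactly one realization extends $X^1$ so that the capping curves extend over the regions. Every realization arises in this way. Two systems of capping curves give equivalent realizations if and only if their difference, which lies in $\widetilde A$, vanishes in $A(\D)$.
\item If the identifications of the fibers are forgotten, the isomorphism classes of Morse $2$-functions with diagram $\D$ are the orbits of $\Aut(\D)$ on $\mathcal R(\D)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the assumptions of \cite{gk} we have $\widetilde A=0$, and the uniqueness in (1) is the main theorem of that paper. Low genus has been studied for maps of special shapes. Behrens \cite{behrens} treats indefinite, fiber-connected maps whose fold graph is one embedded circle, extending the surface diagrams of Williams \cite{williams}, and examines the gluing ambiguities there. Baykur and Kamada \cite{bk} and Hayano \cite{hayano1} treat simplified broken Lefschetz fibrations of genus one. It is familiar from this work that loops of diffeomorphisms cause ambiguity, and capping curves appear as attaching circles of $2$-handles in \cite{baykur}. The new content of Theorem~\ref{T:main} is that, for every Morse $2$-function, consistency is the only obstruction, twisting is the only ambiguity, and (R1)--(R4) are the only relations among twists.
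\end{remark}

In the setting of \cite{gk} nothing needs to be recorded at the vertices, whatever the genus.

\begin{theorem}\label{T:connected}
Consider consistent diagrams with no definite folds and with connected fibers.
\begin{enumerate}
\item Such a diagram is determined by the fold graph and cells, the surfaces $F_R$, and two isotopy classes for each edge $e$ with upper region $R$ and lower region $R'$: the attaching circle $C_e\subset F_R$ and the gluing map $\gamma_e\colon F_R(C_e)\to F_{R'}$. (For an auxiliary edge $C_e$ is empty and either side may be called upper.)
\end{enumerate}
Suppose further that there are no auxiliary edges.
\begin{enumerate}
\item[(2)] Arbitrary data as in {\rm(1)}, with all $C_e$ nonseparating, come from a Morse $2$-function if and only if the following hold at the vertices.
\begin{enumerate}
\item At an ordinary fold point, the two edges have the same circle and gluing map.
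\item At a cusp, the two circles $a,b\subset F_R$ can be drawn to cross once, and the two gluing maps agree on $F_R(a)=F_R(b)$.
\item At a crossing, the circles $a,b\subset F_R$ of the two upper edges can be drawn disjointly with connected complement. The gluing map of each upper edge takes the other circle to the circle of the adjacent lower edge. The two resulting maps from $F_R(a,b)$ to the lowest fiber are isotopic.
\end{enumerate}
\item[(3)] The realization is unique if and only if both of the following hold.
\begin{enumerate}
\item For each torus region $R$, the circles $C_e\subset F_R$ generate $H_1(F_R)$.
\item There is no nonzero labelling of the sphere regions by $\Z/2$ such that, for each torus region $R$, some class in $H^1(F_R;\Z/2)$ evaluates on every $C_e\subset F_R$ to the label of the region below $e$.
\end{enumerate}
With no sphere regions and $k$ torus regions, $A(\D)\cong\Z^{2k}$.
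\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) lists all the constraints that \cite{gk} alludes to but leaves undetermined. Related conditions on vanishing cycles are studied in \cite{hayano2,bh}. We read the gluing data of \cite{gk} as specifying an isotopy class of maps. To draw such a class one should pull back a filling chain of oriented curves, since a symplectic basis does not detect twists about separating curves that miss it.
\end{remark}

\begin{remark}
Let $\Gamma\subset S^2$ be one circle separating tori from spheres. With no cusps, $A(\D)=\Z\oplus\Z/2$, which accounts for the two infinite families of such fibrations in \cite{bk,hayano1}. With three cusps and attaching circles in the classes $a$, $b$, $a+b$, we get $A(\D)=0$. Reconstruction then succeeds although no fiber has genus above one.
\end{remark}

Our last theorem shows that neither the capping curves nor the group $\Aut(\D)$ can be left out of Theorem~\ref{T:main}.

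\begin{theorem}\label{T:examples}
There are indefinite, fiber-connected diagrams, with no auxiliary edges and no sphere fibers, of each of the following kinds.
\begin{enumerate}
\item The base is $S^2$, exactly one region has torus fibers, and the diagram is realized on infinitely many pairwise nondiffeomorphic manifolds homeomorphic to the $K3$ surface.
\item The group $A(\D)$ is infinite, but all Morse $2$-functions realizing $\D$ are isomorphic.
\end{enumerate}
\end{theorem}

The model for the proof is the case with no folds. A surface bundle can be built cell by cell. The gluings over the $1$-skeleton give the monodromy. The extensions over a $2$-cell differ by loops of diffeomorphisms, and an automorphism over an edge moves such a loop from one side of the edge to the other. What remains is $H^2(\Sigma;\pi_1\Diff F)$ with local coefficients, which is $\widetilde A$ modulo (R1).

To repeat this with singular fibers, we need the components of the group of local automorphisms at a vertex, and both its components and its loops along an edge. Three lemmas supply these. The first two adapt standard ideas from singularity theory: lifting vector fields tangent to a discriminant \cite{arnold}, and reducing the symmetries of a germ to a compact group \cite{janich,wall,rimanyi}. We prove them directly.

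Give $(t,x,y,z;w)$ the weights $(2,1,1,1;2)$ for a fold and $(4,2,3,3;6)$ for a cusp. Let $\delta_s$ multiply each coordinate by $s$ raised to its weight, so that $m\delta_s=\delta_sm$. Let $\Delta$ be the set of critical values of $m$.

\begin{lemma}\label{L:lift}
Every vector field tangent to $\Delta$ lifts through $m$. Every diffeomorphism germ $\phi$ of $(\R^2,0)$ that preserves $\Delta$, with its labels and upper sides, lifts to a diffeomorphism germ $\tilde\phi$ with $m\tilde\phi=\phi m$.
\end{lemma}

\begin{proof}
At a fold point the tangent line of $\Delta$ is spanned by $(1,\partial_tq)$. So if $(V_1,V_2)$ is tangent to $\Delta$, the function $g=V_2\circ m-(V_1\circ m)\,\partial_tq$ vanishes on the critical curve. That curve is cut out transversely by $\partial_xq,\partial_yq,\partial_zq$. Hence $g=g_1\partial_xq+g_2\partial_yq+g_3\partial_zq$ with smooth $g_i$, and $(V_1\circ m,g_1,g_2,g_3)$ is a lift. This also works with parameters.

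For a fold, $\phi=(\tau(t,w),\,w\,u(t,w))$ with $u>0$. Writing $\xi=(x,y,z)$, a lift is $(t,\xi)\mapsto(\tau(t,q),\sqrt{u(t,q)}\,\xi)$.

For a cusp, $\Delta=\{w^2=4t^3\}$. Only in the indefinite case can $\phi$ exchange the branches, and there $w\mapsto-w$ lifts to $(x,y,z)\mapsto(-x,z,y)$. So assume that $\phi$ preserves each branch. It preserves the tangent direction of the cusp, so its second component has no linear term in $t$. Therefore $\delta_s^{-1}\phi\delta_s$ extends smoothly to $s=0$. The limit is diagonal and preserves each branch, so it is some $\delta_\lambda$ with $\lambda>0$. Thus $\phi$ is isotopic to the identity through germs preserving $\Delta$. Lift the generating vector field. Its local flow must fix the only cusp point, so near that point the flow exists for the whole isotopy, and it gives $\tilde\phi$.

In all cases the orientation can be corrected by $y\mapsto-y$.
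\end{proof}

We may therefore fix the target charts in terms of $\Gamma$ alone, and every $f$ with fold graph $\Gamma$ has its normal forms over those charts. Also, by a partition of unity, vector fields on $\Sigma$ tangent to $\Gamma$ lift to $X$. So moving the base by an isotopy of $(\Sigma,\Gamma)$ does not change the isomorphism class of $f$. For the same reason, over a thin band along a compact arc $I$ inside an edge, $f$ is a product
\[
\mathrm{id}\times h\colon I\times H\to I\times[-\epsilon,\epsilon],
\]
where $h$ is a Morse function with at most one critical point. An isomorphism of two such products is a path of level-preserving diffeomorphisms $H\to H'$.

We now build the standard pieces. Each model is invariant under a compact linear group $K$:
\[
\begin{array}{l|l|l}
 & K & \text{patch}\\ \hline
\text{definite fold} & SO(3) & \text{the sphere } a\\
\text{indefinite fold} & S(O(2)\times O(1))\cong O(2) & \text{an annulus about } a\\
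\text{definite cusp} & SO(2)\text{ acting on }(y,z) & \text{a disk about } D\\
\text{indefinite cusp} & \{\pm1\}\text{ acting on }(y,z) & \text{a punctured torus about } a\cup b
\end{array}
\]
For a small disk $U$ about $0\in\R^2$, put $B=m^{-1}(U)\cap\{|\xi|\le1\}$. The fiber $m^{-1}(0)$ is invariant under $\delta_s$, hence transverse to $\{|\xi|=1\}$. So $m$ is a bundle near this side of $B$. Fix a $K$-equivariant trivialization there, independent of $t$ for the folds. The \emph{patch} is the fiber of $B$ over the sector that defines the decorated fiber.

Project the inward generator of $\delta_s$ orthogonally to the fibers of $m$, and cut it off near $0$ and just outside $B$. The resulting \emph{contracting flow} preserves $m$, commutes with $K$, and is supported as close to $B$ as we like. With a suitable cutoff and small $U$, it carries a neighborhood of $B$ into any prescribed neighborhood of $0$.

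Given a decorated surface $F$, identify a neighborhood of its decoration with the patch, and let $P$ be the closure of the complement. The \emph{block} of $F$ is
\[
X(F)=(U\times P)\cup B\longrightarrow U.
\]
At a crossing there are two patches and two copies of $B$, and at a regular value there are none. At a fold or regular value, $X(F)$ is the product of an interval with a cobordism $H(F)$. We treat blocks as germs along the central fiber, so $U$ may always be shrunk.

Call a diffeomorphism $F\to F'$ \emph{standard} if near each patch it is given by an element of $K$. It induces an isomorphism of blocks, which we also call standard. By uniqueness of tubular neighborhoods and \cite{smale}, the components of the space of standard maps are the isotopy classes of diffeomorphisms of decorated surfaces.

\begin{lemma}\label{L:block}
Near any fiber, a Morse $2$-function is isomorphic to a block. Any isomorphism $X(F)\to X(F')$, or any path of them, can be deformed through isomorphisms until it is standard. Ends of the path that are already standard need not move.
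\end{lemma}

\begin{proof}
Lemma~\ref{L:lift} and the contracting flow embed a copy of $B$ about each critical point of the fiber, compatibly with the maps to $U$. The rest is a proper submersion, trivialized near its boundary, and so is a product $U\times P$. This proves the first statement.

Let $\Phi$ be an isomorphism of blocks. We deform it in three steps. Each works with a compact parameter and leaves standard ends fixed.

First consider the germ $\varphi$ of $\Phi$ at a critical point. It satisfies $m\varphi=m$, so it preserves the coordinate $t$. We claim that $\delta_s^{-1}\varphi\delta_s$ extends smoothly to $s=0$. This holds provided that no component of $\varphi$ has a Taylor term of weight less than its own. For a fold there is nothing to check. For a cusp the only candidates are the terms linear in $x$ in the $y$ and $z$ components. They vanish because the derivative of $\varphi|_{t=0}$ preserves the Hessian of $q|_{t=0}$, whose kernel is the $x$-axis.

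The limit at $s=0$ is linear and preserves $m$. For a fold it lies in $SO(3)$ or $SO(2,1)$. For a cusp it fixes $t$ and $x$, and acts on $(y,z)$ by an element of $SO(2)$ or $SO(1,1)$. Polar decomposition retracts each of these groups onto $K$. We obtain a path of $m$-preserving germs $\varphi_r$ from $\varphi$ to some $k\in K$. The isotopy $\varphi^{-1}\varphi_r$ is generated by vector fields that are killed by $dm$ and vanish at $0$. Multiply them by a bump function, integrate, and precompose $\Phi$ with the result. Now $\Phi=k$ near the critical point.

Second, conjugate $\Phi$ by the contracting flow. The flow commutes with $k$, so at the end $\Phi=k$ on a neighborhood of $B$.

Third, on $U\times P$ we now have $\Phi(u,p)=(u,\psi_u(p))$, with $\psi_u$ independent of $u$ near $\partial P$. Deform $\psi_u$ to $\psi_0$ through $\psi_{su}$.
\end{proof}

Thus isotopy classes of isomorphisms of blocks correspond bijectively to isotopy classes of diffeomorphisms of decorated surfaces. In particular the decorated fiber is well defined up to a canonical isotopy class of maps. The rules for nearby fibers are read inside $B$ using a $K$-invariant metric, so they are natural for standard maps. Restricting to $t=0$ gives the same bijection for level-preserving maps $H(F)\to H(F')$. It also shows that every based loop of automorphisms of $H(F)$ is homotopic to a loop of standard ones.

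A loop of automorphisms of $H(F_e)$ restricts to loops of diffeomorphisms on the two sides of $e$. Call their difference in $\widetilde A$ its \emph{jump}.

\begin{lemma}\label{L:loops}
The jumps along $e$ form the subgroup generated by the relations {\rm(R1)--(R4)} belonging to $e$.
\end{lemma}

\begin{proof}
We need only consider loops in the group $G$ of standard diffeomorphisms of one component $S$ of $F_e$. If $S$ is undecorated then $G=\Diff(S)$, which gives (R1). If $S$ dies then $G=SO(3)$, which gives (R2).

Suppose that $S$ contains the attaching circle $a$, and let $P$ be the complement of the patch in $S$. Restriction to the patch is a fibration from $G$ onto a union of components of $O(2)$. Its fiber $\Diff(P\ \mathrm{rel}\ \partial)$ has contractible components \cite{smale,es}. Hence
\[
\pi_1G=\ker\bigl(\Z\to\pi_0\Diff(P\ \mathrm{rel}\ \partial)\bigr),\qquad 1\mapsto T_1T_2^{-1},
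\]
where $T_1,T_2$ are the Dehn twists about the two boundary circles of $P$.

If some component of $P$ has positive genus, then $T_1T_2^{-1}$ has infinite order \cite[Chapter~3]{fm}, and $\pi_1G=0$. Otherwise $P$ is two disks or one annulus, and $\pi_1G=\Z$. The generator is a full rotation of the sphere $S$, or a full translation of the torus $S$, along $a$. It turns each sphere produced by the surgery once about its axis. This gives (R3) and (R4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In a realization, both composites at a corner are the identification of the fiber of the vertex block over that corner with $F_R$. So consistency is necessary.

Now let $\D$ be consistent. Place the block $X(F_v)$ over a small disk at each vertex, and place $I\times H(F_e)$ over a thin band along each edge. Where the band meets the disk, the vertex block is a copy of the block of $F_v|e$. Glue the two by a standard representative of $\gamma_{ve}$. This is $X^1\to N$.

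The rest of $\Sigma$ consists of one disk $D_R$ in each region. Over $\partial D_R$ we have a surface bundle, and the maps $\gamma_{eR}$ identify its fibers with $F_R$ up to isotopy. Consistency says that these identifications agree as we pass each corner. So the bundle has trivializations that induce them. Let $\Theta$ be the set of homotopy classes of such trivializations, one for each region. It is a torsor over $\widetilde A$. Each $\theta\in\Theta$ tells us how to glue in the products $D_R\times F_R$, and so gives a realization $X_\theta$. Twisting $X_\theta$ by $u\in\widetilde A$ gives $X_{\theta+u}$. We may shrink $N$ without changing $\Theta$, since this only removes bundles over annuli.

\emph{Every realization $f\colon X\to\Sigma$ is equivalent to some $X_\theta$.} By Lemma~\ref{L:block}, there are isomorphisms from $X^1$ to $X$ over neighborhoods of the vertices that respect the identifications with the $F_v$. In each edge $e$, choose a compact arc $I$ running between these neighborhoods. Over a thin band along $I$ the two maps are products $I\times H(F_e)$ and $I\times H'$. Near the ends of $I$ we have already chosen level-preserving diffeomorphisms $H(F_e)\to H'$. Both $X^1$ and $X$ induce the gluing data $\gamma_{ve}$. So at each end these diffeomorphisms lie in the one isotopy class that respects the identifications with $F_e$. We can therefore join them by a path.

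This gives an isomorphism over a neighborhood of the $1$-skeleton, which we may take to be $N$. It respects the identifications with the $F_R$, because both sides induce the $\gamma_{eR}$. Trivializing $f$ over the disks $D_R$ now supplies $\theta$.

\emph{The realizations $X_\theta$ and $X_{\theta'}$ are equivalent if and only if $\theta'-\theta$ vanishes in $A(\D)$.} Let $\Phi$ be an automorphism of $X^1$ that respects all the identifications. Over $\partial D_R$ it is a loop in the identity component of $\Diff(F_R)$. These loops define a class $\partial\Phi\in\widetilde A$, and $\Phi$ acts on $\Theta$ by adding $\partial\Phi$. A bundle map over a circle extends over the disk exactly when its loop is null-homotopic. So $X_\theta$ and $X_{\theta'}$ are equivalent exactly when $\theta'-\theta=\partial\Phi$ for some such $\Phi$. It remains to find the possible classes $\partial\Phi$.

The class $\partial\Phi$ is unchanged by shrinking $N$ and by isotopy of $\Phi$ through automorphisms. By Lemma~\ref{L:block}, $\Phi$ is isotopic to the identity over a neighborhood of each vertex. The generating vector fields are killed by the differential of the map to $N$, so we may cut them off with bump functions on the base. Thus we may assume that $\Phi$ is the identity near the vertices.

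Then $\Phi$ is just a based loop of automorphisms of $H(F_e)$ for each edge $e$, and every family of such loops occurs. The boundaries of the regions run along the two sides of $e$ in opposite directions. So $\partial\Phi$ is the sum of the jumps of these loops, with signs fixed by orienting the edges. By Lemma~\ref{L:loops}, the classes $\partial\Phi$ are exactly the kernel of $\widetilde A\to A(\D)$. This proves (1).

For (2), evaluation at a point and at a tangent vector give isomorphisms
\[
\pi_1\Diff(T^2)\to\pi_1(T^2),\qquad \pi_1\Diff(S^2)\to\pi_1(TS^2\setminus 0).
\]
Hence sending $\theta$ to its constant sections, framed for spheres, is an $\widetilde A$-equivariant bijection from $\Theta$ to the systems of capping curves. These constant sections are the only classes that extend over the disks in $X_\theta$. So (2) follows from the two statements just proved.

For (3), two ways of making the same map $f$ into a realization differ by mapping classes of the $F_\sigma$ that commute with the gluing data. Conversely, any such family changes one realization into another with the same $f$.
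\end{proof}

\begin{remark}
The proof also applies when $\Sigma$ has boundary, provided that $\partial X=f^{-1}(\partial\Sigma)$ and that $\partial\Sigma$ meets $\Gamma$ transversely in ordinary fold points. Put $\partial\Sigma$ in the $1$-skeleton and use half of a block over each boundary point. A boundary edge has only one side, so there (R1) reads $u=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:connected}]
A nonempty decoration is now a nonseparating circle, two disjoint circles with connected complement, or two circles crossing once. In the last two cases the circles are nonisotopic and in minimal position. So the decoration is determined up to ambient isotopy by the isotopy classes of its circles \cite[Section~2.3]{fm}. We also need the following fact.
\begin{itemize}
\item[$(*)$] A diffeomorphism of such a decorated surface that is isotopic to the identity when the decoration is ignored is also isotopic to the identity preserving the decoration.
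\end{itemize}
Indeed, it acts trivially on homology, so it preserves the orientation of each circle. We may therefore make it the identity on the patches. It then lies in the kernel of $\pi_0\Diff(P\ \mathrm{rel}\ \partial)\to\pi_0\Diff(F)$. This kernel is generated by the elements $T_1T_2^{-1}$ belonging to the annular patches \cite[Theorem~3.18]{fm}. (If $P$ is an annulus, then $F$ is a torus and the kernel is trivial.) Each generator is undone by rotating its annulus, which proves $(*)$.

To prove (1), use the upper side of each edge to identify $F_e$ with $(F_R,C_e)$. By $(*)$ this is unambiguous, and the gluing map on the lower side becomes $\gamma_e$. At a vertex $v$, choose a corner in the sector that defines the decorated fiber, and use it to identify $F_v$ with the surface $F_R$ there. The circles of $F_v$ are among the $C_e$, carried across auxiliary edges if necessary, so the decoration is determined.

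Now work around $v$ in both directions. Suppose that $F_v|R\to F_R$ is known on the upper side of an edge $e$, or on either side if $e$ is auxiliary. Then consistency and $(*)$ determine $\gamma_{ve}$, and hence the corresponding map on the other side of $e$. Every edge at $v$ is reached, so $\D$ is determined.

For (2), apply the same procedure to the given data. It can be carried out exactly when the circles satisfy the stated conditions. The resulting diagram is consistent by construction, except possibly at the lowest corner of each vertex. Consistency there is the stated condition on the gluing maps. Now apply Theorem~\ref{T:main}.

For (3), note that only the relations (R4) occur. Without sphere regions there are none, which gives the last assertion. In general, killing all the $\rho_S$ in $A(\D)$ leaves the sum of the groups $H_1(F_R)/\langle C_e\rangle$ over the torus regions. So (a) is necessary. Given (a), the group $A(\D)$ is generated by the $\rho_S$, and is a vector space over $\Z/2$. Its nonzero linear functionals are the labellings in (b).
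\end{proof}

Both of our examples use the following operation. Near a section of $f$ over a disk $D$, the map is a projection $D\times D^2\to D$. Inside this product we can insert an \emph{eye}, the birth and death of a cancelling pair of indefinite critical points \cite{gkindef}. After conjugating by a compactly supported diffeomorphism of $D$, the new fold curve can be any simple closed curve in the interior of $D$ with two outward cusps. The fibers stay connected, and their genus rises by one exactly inside the curve. We always put eyes in general position.

\begin{proof}[Proof of Theorem~\ref{T:examples}]
For (1) we make a surgery torus into a fiber, an idea used for broken Lefschetz fibrations by Baykur and Sunukjian \cite{bs}. Let $K_0\cup J$ be the Whitehead link. Surgery on $J$ with coefficient $1/n$ turns $K_0$ into a twist knot $K_n$, whose Alexander polynomial has leading coefficient $\pm n$. Let $X_n$ be the result of knot surgery with $K_n$ on a fiber of an elliptic $K3$ surface. By Fintushel and Stern \cite{fs}, $X_n$ is homeomorphic to $K3$, and its nonzero Seiberg--Witten invariants are, up to sign, the coefficients of that polynomial. So the $X_n$ with $n\ge1$ are pairwise nondiffeomorphic.

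Let $T=S^1\times J\subset X_0$, and identify a neighborhood of $T$ with $T\times D^2$ using the zero framing of $J$. The link has linking number zero, so surgery on $J$ preserves the meridian and longitude of $K_0$. Hence $X_n$ is obtained from $X_0$ by regluing $T\times D^2$ with the loop of translations $n[J]$.

The existence theorem \cite[Theorem~1.1]{gkindef} implies that a fibration over $S^1$, with connected fibers, of the boundary of a compact connected oriented $4$-manifold extends to an indefinite, fiber-connected Morse $2$-function to the disk. Apply it to the exterior of $T$. We get such a map $f\colon X_0\to S^2$ which is the projection $T\times D^2\to D^2$ over one hemisphere. It remains to raise the genus elsewhere and to make the fold graph connected.

Every point of $S^2$ has a neighborhood with $13$ disjoint sections. By compactness there is an $\eta>0$ such that every sufficiently small disk has $13$ sections of diameter less than $\eta$, at mutual distance greater than $\eta$. Take a fine triangulation of $S^2$ in which each triangle meets at most $12$ others, and fix a triangle $\tau_0$ inside the hemisphere above. Over a slight enlargement of each other triangle in turn, choose one of its $13$ sections. Each earlier choice over a neighbor excludes at most one candidate, so all the choices can be made disjoint.

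Double each section, and insert two eyes closely enclosing its triangle. Let three of the eyes, one from across each side of $\tau_0$, reach further into $\tau_0$ than the rest. Then the points enclosed by no eye form one smaller triangle, over which the fibers are the original tori. The other regular fibers over $\tau_0$ have gained at least one handle, and those outside $\tau_0$ have gained at least two. So all other regions have genus at least two.

Eyes around triangles with a common side cross each other. If the triangulation is fine enough, each component of the old fold graph also crosses an eye. The new fold graph is therefore connected, and its complementary regions are disks. Twisting by $n[J]$ in the torus region realizes this diagram on $X_n$.

For (2), let $f_0$ be a torus bundle over $T^2$ with monodromies $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the identity. Its group $A$ is $\Z^2/(M-1)\Z^2=0$, so every twist of $f_0$ is isomorphic to $f_0$. Choose finitely many embedded arcs in the base, in general position, whose union cuts it into disks. Choose disjoint fiberwise embeddings of $D_i\times D^2$ over thin disk neighborhoods $D_i$ of the arcs, and use them to insert an eye around each arc. The new diagram $\D$ has disk regions of genus $1$, $2$ and $3$, and $A(\D)$ is infinite by Theorem~\ref{T:connected}.

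By Theorem~\ref{T:main}, any realization of $\D$ is obtained by twisting away from the $D_i$. It is therefore obtained from a bundle isomorphic to $f_0$ by inserting the same eyes along some other system of embeddings. Up to fiberwise isotopy, such a system amounts to disjoint framed sections over the arcs themselves. Any two systems of framed sections are homotopic, because arcs are contractible. A generic homotopy keeps the sections disjoint, because over each crossing of two arcs it is a motion of two points in a surface. Fiberwise isotopy extension now gives an automorphism of $f_0$ carrying one system of embeddings to the other. This is an isomorphism of the two Morse $2$-functions.
\end{proof}

In the last example $\Aut(\D)$ acts transitively on an infinite set of realizations. So $A(\D)=0$ is the exact condition for uniqueness when the fibers are identified, but only a sufficient condition when they are not. Consistency and the group $A(\D)$ can be computed directly from the diagram. We do not know whether the same is true of the orbits. Is there an algorithm that decides whether $\Aut(\D)$ acts transitively on $\mathcal R(\D)$?

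\end{document}
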